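\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\bC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\mult{{\rm mult}}
\def\ord{{\rm ord}}
\def\Spec{{\rm Spec}}

\begin{document}
\title[Multiplicity of complete intersection branches]
{Multiplicity in $\mu$-constant families of irreducible complete
intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the multiplicity can jump in a family of irreducible
complete intersection curve singularities with constant Milnor number.
The classical examples of such a jump are either reducible or not
complete intersections.
In our basic family, plane branches of multiplicity 4 specialize to a
complete intersection branch of multiplicity 6 in $\bC^3$.
The method is to give a non-equimultiple family of space branches a
double structure defined by two equations, and to deform this structure
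into a connected double covering.
We also obtain families with constant embedding dimension, and families
in which the multiplicity takes any given number of values.
\end{abstract}
\maketitle

\bigskip\centerline{\bf Introduction}

\bigskip\noindent
Zariski [11] asked whether the multiplicity of a reduced hypersurface
germ is determined by its embedded topological type.
A negative answer is given in the recent preprint [9].
For families of isolated singularities, however, the answer is positive:
Fern\'andez de Bobadilla and Pe\l ka [3] proved that a family of
isolated hypersurface singularities with constant Milnor number is
equimultiple.
For plane curves this was known much earlier, see [8].

In higher codimension there are two classical kinds of counterexamples,
see [1, Section~7].
The curves parametrized by
$$
(x,y,z)=(t^3+vt^2,\,t^4,\,t^5)
\leqno(0.1)
$$
are irreducible and have Milnor number 4 for every $v$, while the
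multiplicity is 3 for $v=0$ and 2 for $v\ne 0$.
Here the special curve is not a complete intersection.
Henry's family
$$
xy-vz=x^{15}+y^{10}+z^6=0
\leqno(0.2)
$$
consists of complete intersections with constant Milnor number, and the
multiplicity drops from 12 to 10.
Here each curve has five branches.
All members of (0.2) are weighted homogeneous for the same weights, and
the jump occurs because branches move into coordinate planes.

This leaves the question whether equimultiplicity holds when the curves
are both irreducible and complete intersections, which is the most
direct generalization of the theorem on plane branches.
To our knowledge it has remained open.
In this paper we answer it in the negative.

By a {\it $\mu$-constant family of complete intersection branches} we
mean a germ $X\subset(\bC^e\times\bC^m,0)$, defined by $e-1$ functions
and containing $\{0\}\times\bC^m$, with the following property:
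for all small $v\in\bC^m$, the scheme-theoretic fiber $(X_v,0)$ is a
reduced and irreducible curve germ, and its Milnor number $\mu(X_v,0)$
is independent of $v$.
Such a family is flat over $\bC^m$.

\medskip\noindent
{\bf Theorem~1.} {\it There is a $\mu$-constant family of complete
intersection branches $X\subset(\bC^3\times\bC,0)$ such that
$$
\mult(X_0,0)=6,\qquad \mult(X_v,0)=4\quad\text{for}\,\,\,v\ne 0.
$$
For $v\ne 0$, the germ $(X_v,0)$ is isomorphic to a plane branch.
The Milnor number can be any sufficiently large even integer.}

\medskip
In Theorem~1, as in (0.1) and (0.2), the embedding dimension drops
together with the multiplicity.
The next assertion shows that this can be avoided, and that the
difference of the two multiplicities is not bounded.

\medskip\noindent
{\bf Theorem~2.} {\it Let $e\ge 3$, and let
$\gamma_1,\dots,\gamma_{e-1}>1$ be pairwise coprime odd integers with
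product $\gamma$.
There is a $\mu$-constant family of complete intersection branches
$X\subset(\bC^e\times\bC,0)$ such that every $(X_v,0)$ has embedding
dimension $e$, and}
$$
\mult(X_0,0)=6\gamma,\qquad
\mult(X_v,0)=4\gamma\quad\text{\it for}\,\,\,v\ne 0.
$$

\medskip
With more parameters we can produce repeated jumps.

\medskip\noindent
{\bf Theorem~3.} {\it For every $m\ge 1$ there is a $\mu$-constant
family of complete intersection branches
$X\subset(\bC^{3m}\times\bC^m,0)$ such that $\mult(X_v,0)$ takes $m+1$
different values on every neighborhood of $v=0$.}

\medskip
In all these families $X_v$ is smooth outside the origin.
The families in Theorems~1 and 2 are therefore topologically trivial by
[1, Theorem~5.2.2].
The multiplicity is the least positive element of the semigroup of
values, so this semigroup is not constant either.

The construction starts from the surface swept out by (0.1).
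We show that it is the zero set of two polynomials, which define a
double structure on it.
For this we use the known way of cutting out a determinantal locus with
a symmetric block by two equations (see Valla [10]), which is related to
the doubling of Ferrand [4].
We then add terms of high order which split the double structure into
two sheets.
The idea that a double structure is a limit of double coverings is
familiar from the theory of ribbons, see [5].
What has to be arranged here is that, for all values of the parameter,
the two sheets meet only at the origin.

Section~1 contains a criterion for a family to be $\mu$-constant.
The double structure and its normal form are given in Section~2, and
Theorems~1--3 are proved in Section~3.

\bigskip\bigskip
\centerline{\bf 1. Parametrized families}

\bigskip
Here we reduce the constancy of the Milnor number to the existence of a
suitable parametrization.

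\medskip\noindent
{\bf 1.1.~Milnor number.}
Let $(C,0)\subset(\bC^e,0)$ be a reduced curve whose ideal is generated
by $F_1,\dots,F_{e-1}$.
Let $u$ be a function with $u(0)=0$ and
$d=\dim\cO_{C,0}/(u)<\infty$.
Denote by $J$ the Jacobian determinant of $(F_1,\dots,F_{e-1},u)$.
The formula of L\^e and Greuel ([6], [7]) says that
$$
\mu(C,0)+d-1=\dim\cO_{C,0}/(J).
\leqno(1.1.1)
$$
Assume that $C$ is irreducible, with normalization
$\psi:(\bC,0)\to(\bC^e,0)$.
Then the right-hand side is the vanishing order of $J\circ\psi$, and
$\mult(C,0)$ is the least vanishing order of a component of $\psi$.

\medskip\noindent
{\bf 1.2.~Proposition.} {\it
Let $X\subset(\bC^e\times\bC^m,0)$ be defined by $F_1,\dots,F_{e-1}$,
and let $v=(v_1,\dots,v_m)$ be the coordinates of $\bC^m$.
Let $u$ be a function on $(\bC^e\times\bC^m,0)$ with $u(0)=0$ and
$$
d:=\dim\cO_{X,0}/(u,v_1,\dots,v_m)<\infty.
$$
Assume that there is a holomorphic germ
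$\Psi:(\bC\times\bC^m,0)\to(X,0)$ of the form
$\Psi(s,v)=(\psi(s,v),v)$ such that

\smallskip\noindent
{\rm (a)} $u\circ\Psi=s^d$ and $\psi(0,v)=0$,

\smallskip\noindent
{\rm (b)} for all small $(s,v)$ with $s\ne 0$, the $d$ points
$\psi(\zeta s,v)$ with $\zeta^d=1$ are distinct.

\smallskip\noindent
Let $J$ be the Jacobian determinant of $(F_1,\dots,F_{e-1},u)$ with
respect to the coordinates of $\bC^e$. Then

\smallskip\noindent
{\rm (i)} Each $X_v$ is reduced and is smooth outside the origin, and
$\psi(\cdot,v)$ is its normalization.

\smallskip\noindent
{\rm (ii)} There is an integer $K$ such that $J\circ\Psi$ is $s^K$ times
a unit, and $\mu(X_v,0)=K-d+1$ for all small $v$.
In particular, $X$ is a $\mu$-constant family of complete intersection
branches.

\smallskip\noindent
{\rm (iii)} For every sufficiently large $n$, the function $s^n$ belongs
to $\Psi^*\cO_{X,0}$.
}

\medskip\noindent
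{\it Proof.}
The $e+m$ functions $F_j,u,v_i$ form a system of parameters, and hence a
regular sequence.
So $\cO_{X,0}$ is free of rank $d$ over $\bC\{u,v\}$.
Choose a representative of $X$ which is finite and flat of degree $d$
over a small polydisc with coordinates $(u,v)$.

A fiber over a point with $u\ne 0$ has length $d$, and by (b) it
contains $d$ distinct points.
It is therefore reduced and consists of these points.
Thus $X\setminus\{u=0\}$ is an unramified covering of its image, and
$\Psi$ maps $\{s\ne 0\}$ isomorphically onto it.
By flatness, $u$ is a non-zero-divisor on $X$ and on each $X_v$.
Hence these spaces are reduced, and the locus $u\ne 0$ is dense in each
of them.
Since $\Psi$ is finite, it is surjective, and by (a) it is bijective.
This proves (i).

The function $J$ does not vanish on $X\setminus\{u=0\}$, because the
covering is unramified.
So the zero set of $J\circ\Psi$ is contained in $\{s=0\}$, and
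$J\circ\Psi$ is a power of $s$ times a unit.
On $(X_v,0)$ the function $u$ has order $d$.
Now (ii) follows from (1.1.1).

Finally, $\bC\{s,v\}/\Psi^*\cO_{X,0}$ is a finite $\bC\{u,v\}$-module
supported on $\{u=0\}$.
It is annihilated by a power of $u=s^d$, which gives (iii).

\bigskip\bigskip
\centerline{\bf 2. A double structure}

\bigskip
We now give two equations for the surface (0.1), and determine their
form in the normal directions.

\medskip\noindent
{\bf 2.1.~Notation.}
Set $R=\bC[v,t,t^{-1}]$.
For $P\in\bC[x,y,z,v]$, we denote by $\overline P\in\bC[t,v]$ the result
of the substitution (0.1).
We have
$$
t^4=\overline y,\quad t^5=\overline z,\quad
t^6=\overline x^{\,2}-2v\overline z-v^2\overline y,\quad
t^7=\overline x\,\overline y-vt^6.
$$
Multiplying by powers of $\overline y$, we see that
$$
\text{every element of $t^4\bC[t,v]$ is of the form $\overline P$.}
\leqno(2.1.1)
$$
Define
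$$
\aligned
&a=5y-4vx+3v^4,\quad b=5z+vy-3v^2x,\quad c=5x^2-4vz-2v^2y,\\
&\xi=x-2v^3,\quad \eta=y+2vx.
\endaligned
$$
Put $k=5t^2+6vt+3v^2$ and $h=t^2+2vt+2v^2$.
Expanding the products gives
$$
\overline a=(t-v)^2k,\quad \overline b=(t-v)t^2k,\quad
\overline c=t^4k,\quad \overline\xi=(t-v)h,\quad \overline\eta=t^2h.
\leqno(2.1.2)
$$
Our two equations are
$$
f=ac-b^2,\qquad g=a\eta^2-2b\xi\eta+c\xi^2.
$$
They satisfy
$$
ag-\xi^2f=(a\eta-b\xi)^2,
\leqno(2.1.3)
$$
$$
f\equiv-25z^2,\quad g\equiv 5x^4\quad\bmod\,(y,v).
\leqno(2.1.4)
$$
By (2.1.2), the polynomials $f$, $g$ and $a\eta-b\xi$ vanish under the
substitution (0.1).

We regard $\Phi=(f,g)$ as a column vector depending on the variables
$(x,z)$ and the parameters $(y,v)$, and write it as $\Phi(x,z;y,v)$.
Set
$$
\varphi(t,v)=(t^3+vt^2,\,t^5),
$$
so that $\Phi(\varphi;t^4,v)=0$.

\medskip\noindent
{\bf 2.2.~Proposition.} {\it
For every $(t,v)\in\bC^*\times\bC$, the subscheme of the $(x,z)$-plane
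defined by $\Phi(x,z;t^4,v)=0$ has length $2$ at $\varphi(t,v)$.
}

\medskip\noindent
{\it Proof.}
Give $v,x,y,z$ the weights $1,3,4,5$.
Then $f$ and $g$ are homogeneous of degrees 10 and 12.
By (2.1.4), the ring $\bC[x,y,z,v]/(f,g)$ is a free module of rank 8
over $\bC[y,v]$.
So the subscheme in question has total length 8.
It contains the four points $\varphi(\zeta t,v)$ with $\zeta^4=1$.
These are distinct, since their $z$-coordinates are $\zeta t^5$.

Differentiating (2.1.3) and substituting (0.1), we get
$$
\overline a\,(\overline{\partial_xg},\,\overline{\partial_zg})=
\overline\xi^{\,2}\,(\overline{\partial_xf},\,\overline{\partial_zf}).
$$
As $\overline a$ is a nonzero element of the domain $\bC[t,v]$, the
Jacobian determinant of $\Phi$ with respect to $(x,z)$ vanishes
identically under (0.1).
Hence each of the four points has length at least 2.
The total length being 8, each has length exactly 2.

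\medskip\noindent
{\bf 2.3.~Corollary.} {\it
Let $\delta=(\delta_1,\delta_2)$ be a column of new variables, and let
$I$ be the ideal of $R[\delta_1,\delta_2]$ generated by them.
There are $U,V\in GL_2(R)$ such that
$$
U^{-1}\Phi(\varphi+V\delta;t^4,v)=(\delta_1+q_1,\,\,\delta_2^2+q_2),
\leqno(2.3.1)
$$
with $q_1\in I^2$ and $q_2\in\delta_1I+I^3$.
}

\medskip\noindent
{\it Proof.}
Let $L$ be the Jacobian matrix of $\Phi$ with respect to $(x,z)$,
evaluated along (0.1).
A local algebra of length 2 has embedding dimension 1.
So by Proposition~(2.2), $L$ has rank 1 at every closed point of
$\Spec\,R$.
The kernel, the image and the cokernel of $L:R^2\to R^2$ are then
projective of rank 1, and they are free because $R$ is factorial.
Hence there are $U,V\in GL_2(R)$ with $U^{-1}LV={\rm diag}(1,0)$.

This gives (2.3.1) with $\kappa\delta_2^2$ in place of $\delta_2^2$, for
some $\kappa\in R$.
Fix $(t,v)\in\bC^*\times\bC$.
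The first equation can be solved as $\delta_1=O(\delta_2^2)$, and the
second then becomes $\kappa(t,v)\delta_2^2+O(\delta_2^3)=0$.
Since the length is 2, we have $\kappa(t,v)\ne 0$.
Thus $\kappa$ is a unit of $R$, and it suffices to multiply the second
column of $U$ by $\kappa$.

\medskip\noindent
{\bf 2.4.~Remark.}
It is essential that only $t$ is inverted in $R$, so that (2.3.1) is
valid for $v=0$ and $v\ne 0$ at the same time.
The second column of $U$ gives the direction in which we perturb $\Phi$
below.
An arbitrary perturbation would in general create branch points with
$t\ne 0$, tending to the origin as $v\to 0$.

\bigskip\bigskip
\centerline{\bf 3. Proofs of the theorems}

\bigskip
We first split the double structure.
All three theorems are deduced from the resulting Proposition~(3.2).

\medskip\noindent
{\bf 3.1.~Perturbation.}
Let $U_2$ be the second column of $U$.
Take an odd integer $N_0>0$ so large that the entries of $t^{N_0}U_2$
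belong to $t^4\bC[t,v]$.
By (2.1.1) there is $E\in\bC[x,y,z,v]^2$ with
$\overline E=t^{N_0}U_2$. Then
$$
U^{-1}E(\varphi+V\delta;t^4,v)=(r_1,\,\,t^{N_0}+r_2)
\quad\text{with}\quad r_1,r_2\in I.
\leqno(3.1.1)
$$
Choose $\ell\ge 0$ such that the entries of $V$ and $U^{-1}$, and the
coefficients of $q_1,q_2,r_1,r_2$, all belong to $t^{-\ell}\bC[t,v]$.
Let $M$ be any integer with
$$
4M>N_0+4\ell+10.
\leqno(3.1.2)
$$
Set
$$
N=N_0+4M,\qquad F=(F_1,F_2)=\Phi-y^ME.
$$
Note that $N$ is odd.
The auxiliary parameters $w=(w_1,w_2)$ in the next assertion are needed
only for Theorem~2.

\medskip\noindent
{\bf 3.2.~Proposition.} {\it
There is a holomorphic germ $\psi(s,v,w)=(x,y,z)$ at the origin of
$\bC\times\bC\times\bC^2$ with the following properties.

\smallskip\noindent
{\rm (i)} It satisfies $F=y^Nw$, and
$$
x\equiv s^6+vs^4,\quad z\equiv s^{10}\quad\bmod\,s^{11},\qquad y=s^8.
$$

\smallskip\noindent
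{\rm (ii)} For all small $(s,v,w)$ with $s\ne 0$, the eight points
$\psi(\zeta s,v,w)$ with $\zeta^8=1$ are distinct.

\smallskip\noindent
{\rm (iii)} Along $\psi$, the Jacobian determinant of $F$ with respect
to $(x,z)$ is $s^{N+2j}$ times a unit, where the integer $j$ depends
only on $U$ and $V$.
}

\medskip\noindent
{\it Proof.}
Put $y=t^4$ and $(x,z)=\varphi+V\delta$.
By (2.3.1) and (3.1.1), the components of $U^{-1}(F-y^Nw)$ are
$$
\aligned
H_1&=\delta_1+q_1-t^{4M}r_1-t^{4N}(U^{-1}w)_1,\\
H_2&=\delta_2^2-t^N+q_2-t^{4M}r_2-t^{4N}(U^{-1}w)_2.
\endaligned
$$
We substitute
$$
t=s^2,\qquad\delta_1=s^{N+2\ell+1}\sigma_1,\qquad\delta_2=s^N\sigma_2.
\leqno(3.2.1)
$$
By the choice of $\ell$, the orders in $s$ satisfy
$$
\aligned
&\ord\,q_1\ge 2N-2\ell,
&&\ord\,q_2\ge\min(2N+1,\,3N-2\ell),\\
&\ord\,(t^{4M}r_i)\ge 8M+N-2\ell,\quad
&&\ord\,(t^{4N}(U^{-1}w)_i)\ge 8N-2\ell.
\endaligned
$$
By (3.1.2), the first bound exceeds $N+2\ell+1$, and the other three
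exceed $2N$, which is itself larger than $N+2\ell+1$.
Consequently
$$
G_1=s^{-N-2\ell-1}H_1,\qquad G_2=s^{-2N}H_2
$$
are polynomials in $s,v,w,\sigma_1,\sigma_2$, and
$$
G_1\equiv\sigma_1,\qquad G_2\equiv\sigma_2^2-1\quad\bmod\,s.
$$
The implicit function theorem gives a holomorphic solution
$\sigma(s,v,w)$ of $G_1=G_2=0$ near the origin, with
$\sigma(0,v,w)=(0,1)$.
Define $\delta$ by (3.2.1), and define $\psi$ by
$$
(x,z)=\varphi(s^2,v)+V(s^2,v)\,\delta(s,v,w),\qquad y=s^8.
$$
The vector $V\delta$ is holomorphic and divisible by $s^{N-2\ell}$, and
$N-2\ell>10$.
This proves (i).

For (ii) it is enough to compare $\psi(s,v,w)$ with $\psi(\zeta s,v,w)$,
where $\zeta^8=1$ and $\zeta\ne 1$.
If $\zeta^2\ne 1$, then by (i) the difference of the $z$-coordinates is
$(1-\zeta^2)s^{10}$ times a unit.
If $\zeta=-1$, the two points have the same value $t\ne 0$, and the
matrix $V(t,v)$ is invertible.
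So it suffices to compare the values of $\delta_2$.
Since $N$ is odd,
$$
\delta_2(s,v,w)-\delta_2(-s,v,w)=
s^N\bigl(\sigma_2(s,v,w)+\sigma_2(-s,v,w)\bigr),
$$
which is $s^N$ times a unit.
This proves (ii).

Along the solution, the Jacobian determinant of $(G_1,G_2)$ with respect
to $\sigma$ is a unit.
By (3.2.1), that of $(H_1,H_2)$ with respect to $\delta$ is $s^N$ times
a unit.
The determinant in (iii) is obtained from the latter by multiplying by
$\det U/\det V$.
This quotient is a unit of $R$, hence a nonzero constant times a power
$t^j=s^{2j}$.
This proves (iii).

\medskip\noindent
{\bf 3.3.~Proof of Theorem~1.}
Let $X\subset(\bC^3\times\bC,0)$ be defined by $F_1=F_2=0$.
By (2.1.4) we have $\dim\cO_{X,0}/(y,v)=8$.
By Proposition~(3.2), the hypotheses of Proposition~(1.2) hold for
$u=y$, $d=8$ and the map $\psi(s,v,0)$.
So $X$ is a $\mu$-constant family of complete intersection branches.
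The component of $\psi$ of least order is $x$.
Its order is 6 for $v=0$ and 4 for $v\ne 0$, and these are the
multiplicities.

The linear part of $F_1$ in $x,y,z$ is that of $f=ac-b^2$, namely
$3v^4(-4vz-2v^2y)$.
For $v\ne 0$ the germ $(X_v,0)$ therefore lies on a smooth surface.

By Propositions~(1.2)(ii) and (3.2)(iii), the Milnor number is $N+2j-7$.
We may choose $N_0$ in either odd class modulo 4, and then take any
large $M$.
Thus $N$ can be any sufficiently large odd integer, and the last
assertion follows.

\medskip\noindent
{\bf 3.4.~Proof of Theorem~2.}
Let $x,y,z,z_3,\dots,z_{e-1}$ be the coordinates of $\bC^e$.
Keep $F_1,F_2$ as in (3.1), and set $F_i=z_i$ for $3\le i\le e-1$.
Define $X\subset(\bC^e\times\bC,0)$ by
$$
F_i^{\gamma_i}=y^{\gamma_iN+1}\qquad(1\le i\le e-1).
\leqno(3.4.1)
$$
Modulo $(y,v)$, these equations generate the same ideal as
$z^{2\gamma_1}$, $x^{4\gamma_2}$ and the $z_i^{\gamma_i}$.
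So $\dim\cO_{X,0}/(y,v)=8\gamma$.

With a new variable $\tau$, put
$$
s=\tau^{\gamma},\qquad w_i=\tau^{8\gamma/\gamma_i}\quad(1\le i\le e-1),
$$
and consider the map given by
$$
(x,y,z)=\psi(s,v,w_1,w_2),\qquad z_i=y^Nw_i\quad(3\le i\le e-1).
$$
Along this map we have $y=\tau^{8\gamma}=w_i^{\gamma_i}$ and
$F_i=y^Nw_i$ for all $i$.
Hence it takes values in $X$, and it sends $\tau=0$ to the origin of
$\bC^e$.

For $\tau\ne 0$ and fixed $v$, the image point determines every
$w_i=F_i/y^N$.
It then determines $s$ by Proposition~(3.2)(ii).
The integers $\gamma$ and $8\gamma/\gamma_i$ $(1\le i\le e-1)$ have no
common factor, so the point determines $\tau$.
Thus Proposition~(1.2) applies with $u=y$ and $d=8\gamma$.

The component of least order in $\tau$ is again $x$.
Its order is $6\gamma$ for $v=0$ and $4\gamma$ for $v\ne 0$.
Finally, each $F_i$ vanishes on $\{0\}\times\bC$, and $\gamma_i>1$.
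So for every $v$ the equations (3.4.1) lie in the square of the maximal
ideal of $\cO_{\bC^e,0}$, and the embedding dimension is $e$.

\medskip\noindent
{\bf 3.5.~Proof of Theorem~3.}
We combine $m$ copies of the family of Theorem~1, in the way complete
intersection semigroups are glued in [2].
Denote the $i$-th copy by $X^{(i)}\subset(\bC^3\times\bC,0)$, with
parameter $v_i$ and parametrization $\psi_i(s_i,v_i)$.
For a large integer $A$, set
$$
n_i=1+(A+i)\,m!\quad(1\le i\le m),\qquad n=n_1\cdots n_m.
$$
The $n_i$ are pairwise coprime.
Indeed, a prime dividing $n_i$ and $n_j$ with $i\ne j$ divides
$(i-j)\,m!$, hence divides $m!$, which is impossible.
For large $A$ we also have
$$
n_1<\dots<n_m<\tfrac32\,n_1.
\leqno(3.5.1)
$$

By Proposition~(1.2)(iii), if $A$ is large there is a function $u_i$ on
the ambient space of $X^{(i)}$ whose pull-back is $s_i^{n_i}$.
Let $X$ be defined in $X^{(1)}\times\dots\times X^{(m)}$ by
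$$
u_1=u_2=\dots=u_m.
$$
It is given by $3m-1$ equations in $\bC^{3m}\times\bC^m$.
The algebra $\cO_{X,0}/(u_1,v_1,\dots,v_m)$ is the tensor product of the
algebras $\cO_{X^{(i)},0}/(u_i,v_i)$, which have dimensions $n_i$.
So it has dimension $n$.

The substitution $s_i=\tau^{n/n_i}$ in $(\psi_1,\dots,\psi_m)$ defines a
map to $X$ along which $u_1=\tau^n$.
This map is injective, because each $\psi_i(\cdot,v_i)$ is injective and
the integers $n/n_i$ have no common factor.
By Proposition~(1.2), $X$ is a $\mu$-constant family of complete
intersection branches, and
$$
\mult(X_v,0)=\min_i\,\frac{\nu_i\,n}{n_i},\qquad\text{where}\quad
\nu_i=\begin{cases}6&\text{if}\,\,\,v_i=0,\\
4&\text{if}\,\,\,v_i\ne 0.\end{cases}
$$
For $v=0$ this is $6n/n_m$.
For $v\ne 0$ it is $4n/n_i$ by (3.5.1), where $i$ is the largest index
with $v_i\ne 0$.
These $m+1$ numbers are distinct by (3.5.1), and each of them occurs
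arbitrarily near $v=0$.
This proves Theorem~3.

\medskip\noindent
{\bf 3.6.~Remarks.}~(i)
The total space in Theorem~1 is a complete intersection surface in
$\bC^4$ whose normalization is smooth and bijective.
Its singular locus is the $v$-axis, and the transversal curves at the
points $v\ne 0$ are plane branches.
So a surface with these properties need not be an equimultiple family of
curves along its singular locus.

\smallskip
(ii) In all our examples, the quotient of the special multiplicity by
the general one is $3/2$, as in (0.1).
We do not know whether this quotient is bounded for $\mu$-constant
families of complete intersection branches.

\end{document}
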